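\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim.}}{\hfill$\diamond$\par\medskip}
\newcommand{\problembox}[4]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
#1\\[4pt]\begin{tabularx}{\textwidth}{@{}lX@{}}Input: & #2\\ #3: & #4\end{tabularx}
\end{minipage}}\end{center}}
\newcommand{\CM}{\textsc{Coalition Manipulation}}
\newcommand{\TP}{\textsc{Title Probability}}

\title{Coalition Manipulation in Reseeded and\\ Double-Elimination Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
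\maketitle

\begin{abstract}
\emph{Reseeding} and \emph{double elimination} are two widespread modifications of the knockout format. The first pairs the best remaining seed with the worst one in every round, and the second removes a player only after two defeats. We study whether a coalition can make a designated player the champion by throwing matches. In 2009, Russell and Walsh solved this problem in polynomial time for ordinary knockout tournaments, and left its complexity open for both modifications.

We answer both questions. With reseeding, the problem is NP-complete, even if the players are linearly ordered by strength. Moreover, computing the probability that a player wins a reseeded tournament is \#P-hard, even in the Bradley--Terry model. Both results extend to basic Swiss systems. For double elimination, the answer depends on how defeated players are placed in the losers' bracket. We give polynomial-time algorithms for manipulation and for winning probabilities when the placement only reverses the order or exchanges halves, and we exhibit a fixed placement rule for which these problems are NP-complete and \#P-hard, respectively.
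\end{abstract}

\section{Introduction}

\emph{Elimination tournaments} select a champion through a sequence of two-player matches. In the plain \emph{knockout} format, $n=2^r$ players occupy the leaves of a complete binary tree, and the winner of each match moves one level up. Organizers often depart from this format. A \emph{reseeded} tournament~\cite{Hwang} has no fixed tree: before each round, the survivors are listed by seed and the first is paired with the last, the second with the second to last, and so on. The playoffs of the National Football League follow this principle. A \emph{double-elimination} tournament~\cite{SW} sends defeated players to a second bracket, from which they can still win the title. It is common in e-sports, billiards, and college baseball.

In all these formats, one player can help another by losing on purpose. Russell and Walsh~\cite{RW} formalized this as \emph{constructive coalition manipulation}: the result of every fairly played match is known, the members of a coalition may throw matches, and the goal is to make a favorite player the champion. They gave an $O(n^2)$-time algorithm for the plain knockout format, adapting a method of Conitzer, Sandholm, and Lang~\cite{CSL}. For reseeding and for double elimination, they gave algorithms that take $n^{O(c)}$ time for a coalition of size $c$, and they posed the complexity for unrestricted coalitions as an open problem in both cases. To the best of our knowledge, both problems have remained open.

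A closely related task is to compute a player's chance of winning when matches are random. For the plain knockout format this is again a dynamic program over the tree; see, e.g.,~\cite{VAS}. Both algorithms rely on the fact that disjoint subtrees evolve independently. Reseeding destroys this independence, because one upset can change many later pairings. Double elimination destroys it because each match of the winners' bracket feeds two later matches.

\subsection{Our Model}

We use the model of Russell and Walsh, and call their problem \CM. We call the probabilistic task \TP. In both, the seeding is a part of the input and need not agree with the actual strengths of the players.

Besides best-against-worst reseeding, which we call \emph{fold}, we consider the rule \emph{slide}, which pairs the upper half of the survivors with the lower half in the same order. Slide is the basic pairing of the Dutch variant of the Swiss system.

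A double-elimination format is determined by its \emph{link function}, which tells each defeated player where to enter the losers' bracket. Stanton and Vassilevska Williams~\cite{SW} point out that there is no single agreed choice. Brackets in common use take the losers of a round in their original order, reverse this order, exchange its two halves, or do both. We call such link functions \emph{simple}.

\subsection{Our Results and Proof Ideas}

\subparagraph{Hardness for Reseeding.} For each of fold and slide, we prove the following.
\begin{itemize}
\item \CM{} is NP-complete, even if the stronger of any two players in a fixed linear order always wins a fair match (Theorem~\ref{thm:reseed}).
\item \TP{} is \#P-hard, even in the Bradley--Terry model with seven distinct weights (Theorem~\ref{thm:count}).
\end{itemize}
The same holds for Swiss systems with $\log_2 n$ rounds and these pairing rules (Corollary~\ref{cor:swiss}).

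The idea is that reseeding performs additions. Write the results of the first round as a binary string, with a one whenever the better seed wins. The new position of a survivor is essentially a prefix sum of this string. Hence, whether two given survivors meet in the second round depends on a sum of two prefix sums. We show that constraints on such sums can express \textsc{Exact Cover}, and we arrange that each violated constraint causes upsets in the second round. These upsets move the favorite to a different position, where a stronger opponent is waiting in the third round.

\subparagraph{Hardness for Double Elimination.}
\begin{itemize}
\item There is a fixed, explicit link function for which \CM{} is NP-complete and \TP{} is \#P-hard (Theorem~\ref{thm:de}).
\end{itemize}
Here, one thrown match determines who loses several later matches of the winners' bracket. The link function delivers these losers to different parts of the losers' bracket, each of which evaluates a clause. To choose truth values, we use the four-player existential variable gadget of Chaudhary, Molter, and Zehavi~\cite{CMZ}. As in their reductions, a player representing a violated clause eliminates the favorite in the final.

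\subparagraph{Algorithms for Double Elimination.} We associate a \emph{width} $w$ with every link function and prove the following.
\begin{itemize}
\item Both problems can be solved in time $(2n)^{2w}$ times a polynomial in the input size (Theorem~\ref{thm:dp}).
\item Both problems can be solved in polynomial time for all simple link functions, whatever the size of the coalition (Corollary~\ref{cor:simple}).
\end{itemize}
Under a simple link function, the subtrees of any given height split into groups, each with at most four subtrees from either bracket, that do not exchange players with each other. We run a dynamic program on these groups.

\subsection{Additional Related Works}

\subparagraph{Manipulation of Elimination Formats.}
Mattei et al.~\cite{MGKM} study coalitions and bribery when matches are random. Chaudhary et al.~\cite{CMZ} prove that, on a fixed knockout tree with random matches, non-adaptive coalition manipulation is NP-hard and adaptive manipulation is hard for the polynomial hierarchy. Our NP-hardness results involve no randomness. Stanton and Vassilevska Williams~\cite{SW} give algorithms for restricted cases of coalition manipulation in double elimination, and also consider an organizer who chooses the seeding or the link function. Choosing a winning seeding is NP-complete for both single and double elimination~\cite{Aziz}. Mattei, Narodytska, and Walsh~\cite{MNW} show that control by tie-breaking is hard for cups in which a candidate may label several leaves. Intentional losses in Swiss systems were studied experimentally by Cseh, F\"uhrlich, and Lenzner~\cite{CFL}.

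\subparagraph{Prediction and Reconstruction.}
Brandes, Marmulla, and Smokovic~\cite{BMS} compute exact winning probabilities for a group stage followed by a fixed bracket. Predicting round-robin tournaments is intractable~\cite{BH}. The auxiliary problem of Lemma~\ref{lem:lag} resembles the reconstruction of binary matrices from window sums, for which hardness results are known~\cite{Babenko,AG}. We need a particular one-dimensional form and prove its hardness directly.

\section{Problem Statements and Preliminaries}

There are $n=2^r$ players, and $[m]$ denotes $\{1,\dots,m\}$. A \emph{tournament graph} specifies, for every two players, which one \emph{beats} the other. It is \emph{transitive} if this relation is a linear order. A \emph{play} of a competition specifies the winner of each of its matches. A player \emph{throws} a match by losing it to an opponent whom it beats. We consider the following problems for each format defined below.

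\problembox{\CM}{A seeding of the players, a tournament graph, a coalition $C$ of players, and a favorite $e^*$.}{Question}{Is there a play in which $e^*$ is the champion and only members of $C$ throw matches?}

\problembox{\TP}{A seeding of the players, rational numbers $p(x,y)=1-p(y,x)\in[0,1]$ for all distinct players $x,y$, and a favorite $e^*$.}{Task}{Compute the probability that $e^*$ is the champion if each match between $x$ and $y$ is won by $x$ with probability $p(x,y)$, independently of all other matches.}

The first problem is in NP for all our formats, since a play is a certificate. In the \emph{Bradley--Terry model}, each player $x$ has a positive integer weight $w_x$, given in binary, and $p(x,y)=w_x/(w_x+w_y)$.

\subsection{Reseeding and Swiss Systems}

Here, a seeding is a linear order of the players. The \emph{position} of a player in a round is its rank in this order among the players that are still in the tournament. Suppose $m$ players remain. For each $x\in[m/2]$, position $x$ plays position $m+1-x$ under \emph{fold}, and position $m/2+x$ under \emph{slide}. The losers are eliminated. Fold is the \emph{ranked reseeding} of~\cite{RW}.

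In a \emph{basic Swiss system}, nobody is eliminated. In each of $r$ rounds, the players with the same number of wins are listed by seed and paired by fold or by slide. The player with the most wins is the champion. We do not model drawn games or the color rules of chess.

\subsection{Double Elimination}

Here, a seeding assigns a player $W(0,u)$ to each \emph{address} $u\in\{0,1\}^r$. For each \emph{level} $i\in[r]$ and each $v\in\{0,1\}^{r-i}$, match $(i,v)$ of the winners' bracket is played between $W(i-1,v0)$ and $W(i-1,v1)$. Its winner is denoted by $W(i,v)$, and its loser \emph{drops at level $i$}.

A \emph{link function} consists of a permutation $\lambda_i$ of $\{0,1\}^{r-i}$ for each $i\in[r]$. In the losers' bracket, $L(1,u)$ is the loser of match $(1,\lambda_1(u))$. For $i\ge2$, the players $L(i-1,u0)$ and $L(i-1,u1)$ meet, and the winner then plays the loser of match $(i,\lambda_i(u))$. The winner of this second match is $L(i,u)$. In the final, the two level-$r$ winners meet. If the winner of the losers' bracket prevails, then the final is replayed once. Our results also hold without the replay.

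Reversing the order of the addresses flips all their bits, and exchanging the halves flips the first bit. Thus a link function is simple if, for each $i<r$, we have $\lambda_i(u)=u\oplus m_i$ for some $m_i\in\{00\cdots0,\ 11\cdots1,\ 10\cdots0,\ 01\cdots1\}$.

\subsection{Classical Complexity}

In \textsc{Exact Cover}, we are given nonempty sets $F_1,\dots,F_m\subseteq[q]$ and ask for a subfamily that partitions $[q]$. This problem is NP-complete~\cite{Karp}. Counting its solutions is \#P-hard, since this includes counting the perfect matchings of a bipartite graph~\cite{Valiant}. All \#P-hardness statements refer to polynomial-time Turing reductions.

We also use CNF formulas in which each variable occurs in at most three clauses, and at most once in each. For these, satisfiability is NP-complete and counting satisfying assignments is \#P-hard. Indeed, the standard transformation~\cite{Tovey} that replaces the occurrences of a variable by new variables, joined by a cycle of implications, preserves the number of satisfying assignments.

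\section{Hardness Results}

\subsection{Constraints on Prefix Sums}

We first isolate the problem that a reseeded tournament will encode.

\begin{definition}
A \emph{lag instance} consists of an even integer $\ell>0$, a multiple $N\ge\max\{2\ell,32\}$ of $\ell$, prescribed values for the first $\ell$ and the last $\ell$ bits of a string $y\in\{0,1\}^N$, and lists $S_0,\dots,S_{N-\ell}\subseteq\{-N,\dots,N\}$. We require that $S_0=\{0\}$ and that exactly half of the first $\ell$ bits are ones. The bits that are not prescribed are \emph{free}. For a string $y$ with the prescribed bits, let
\[
a_t=y_1+\dots+y_t\qquad\text{and}\qquad \sigma_t=a_t+a_{t+\ell}-t-\ell/2 .
\]
Note that $\sigma_0=0$. We call $y$ a \emph{solution} if $\sigma_t\in S_t$ for all $0\le t\le N-\ell$.
\end{definition}

\begin{lemma}\label{lem:lag}
Given an instance of \textsc{Exact Cover}, one can compute in polynomial time a lag instance that has the same number of solutions, and in which every solution satisfies $a_N=N/2$.
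\end{lemma}

\begin{proof}
We may assume $q\ge4$, by adding new elements together with their singleton sets. Let $\ell=4q$ and $N=(m+1)\ell$. Cut $y$ into rows $0,\dots,m$ of length $\ell$, and complement the odd rows. Call the resulting vectors $b_0,\dots,b_m\in\{0,1\}^\ell$. For $t=(i-1)\ell+j$ with $i\in[m]$ and $j\in[\ell]$, we have
\begin{equation}\label{eq:step}
\sigma_t-\sigma_{t-1}=y_t+y_{t+\ell}-1=(-1)^i\,(b_{i,j}-b_{i-1,j}).
\end{equation}
Prescribe $b_0=0^{2q}1^{2q}$ and $b_m=1^{2q}0^{2q}$. For $e\in[2q]$, call the columns $2e-1$ and $2e$ \emph{twins}. Define $\delta_i\in\{-1,0,1\}^\ell$ as follows: for each $e\in F_i$, it is $+1$ in columns $2e-1$ and $2e$, and $-1$ in columns $2q+2e-1$ and $2q+2e$. It is zero elsewhere. Let $w_{i,j}=\delta_{i,1}+\dots+\delta_{i,j}$, and set
\[
S_{(i-1)\ell+j}=\{0,\ (-1)^i w_{i,j}\}.
\]
Since $w_{i,\ell}=0$, the list at each multiple of $\ell$ is $\{0\}$. By~\eqref{eq:step}, the string $y$ is therefore a solution if and only if
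\begin{equation}\label{eq:row}
z_{i,j}:=\sum_{j'\le j}(b_{i,j'}-b_{i-1,j'})\in\{0,w_{i,j}\}\qquad\text{for all $i\in[m]$ and $j\in[\ell]$.}
\end{equation}

Suppose that twins have equal entries in $b_{i-1}$. We claim that~\eqref{eq:row} forces $b_i\in\{b_{i-1},\,b_{i-1}+\delta_i\}$. The columns with $w_{i,j}\ge2$ form an interval $[\alpha,\beta]$, and $w_{i,\alpha}=w_{i,\beta}=2$. Outside this interval $w_{i,j}=0$, except that $w_{i,\alpha-1}=w_{i,\beta+1}=1$. The columns $\alpha-1,\alpha$ are twins, and so are $\beta+1,\beta+2$. As $z_{i,j}$ changes by at most one from column to column, either $z_{i,j}=w_{i,j}$ on the whole interval or $z_{i,j}=0$ on the whole interval.

In the first case, $z_{i,\alpha-1}=z_{i,\beta+1}=1$ is forced as well, so $b_i=b_{i-1}+\delta_i$. In the second case, $z_{i,\alpha-1}=1$ or $z_{i,\beta+1}=1$ would mean that one column changes from $0$ to $1$ while its twin changes from $1$ to $0$. This contradicts our assumption, so $b_i=b_{i-1}$. In both cases twins have equal entries in $b_i$, and the claim applies to all rows by induction.

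Consequently, a solution determines a set $I\subseteq[m]$ with $\sum_{i\in I}\delta_i=b_m-b_0$, and this equation says that $(F_i)_{i\in I}$ partitions $[q]$. Conversely, if $I$ is an exact cover, then the vectors $b_i=b_0+\sum_{i'\in I,\,i'\le i}\delta_{i'}$ are binary and satisfy~\eqref{eq:row}. These two maps are inverse to each other. Finally, every row of a solution has $\ell/2$ ones, whether it is complemented or not.
\end{proof}

\subsection{Reseeding and Swiss Systems}

\begin{theorem}\label{thm:reseed}
\CM{} is NP-complete for fold and for slide, even if the tournament graph is transitive.
\end{theorem}

\begin{proof}
We start from a lag instance produced by Lemma~\ref{lem:lag}. Let $\varepsilon=0$ for fold and $\varepsilon=1$ for slide. Set
\[
D=5N,\qquad R=2N,\qquad G=3D(R+2)=30N(N+1),\qquad M=3N^2 .
\]
Let $H$ be the power of two with $64N^3\le H<128N^3$, and let $H'=H-\ell G-\ell/2+2D$. There will be $n=8H$ players. Since $N\ge32$, we have $r\le N$, $(N+1)G\le32N^3$, and $0<H'\le H$.

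\subparagraph{Classes.} The players form seven classes. From strongest to weakest, these are:
\begin{center}
(1) \emph{leaders} and $e^*$,\quad (2) \emph{guards},\quad (3) \emph{testers},\quad (4) \emph{upper fillers},\\
(5) \emph{choosers},\quad (6) \emph{lower fillers},\quad (7) \emph{victims}.
\end{center}

\subparagraph{Seeding.} We list the $4H$ matches of the first round. Each has a \emph{top} player and a \emph{bottom} player. The top player of the $j$th match has seed $j$. The bottom player has seed $n+1-j$ under fold and seed $4H+j$ under slide. A \emph{top match for} a player has this player on top and a new victim at the bottom. A \emph{bottom match for} a player is defined symmetrically. The list has three parts.
\begin{itemize}
\item The \emph{head} starts with $H$ top matches, for the \emph{head players} $1,\dots,H$. One head player is an upper filler, called the \emph{gate}. It is number $M+1$ under fold and number $H-M$ under slide. The other head players are leaders. The head ends with $H'$ bottom matches for lower fillers.
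\item The \emph{body} consists of block $0$, bit match $1$, block $1$, \dots, bit match $N$, block $N$. If bit $t$ is free, then bit match $t$ has a chooser $c_t$ on top and a chooser $d_t$ at the bottom. If the bit is prescribed to be $1$, it is a top match for an upper filler. If it is prescribed to be $0$, it is a bottom match for a lower filler.

Block $t$ consists of top matches for a sequence $U_t$ of $G$ players, and bottom matches for a sequence $V_t$ of $G$ players. For each $0\le t\le N-\ell$ and each $j\in[R]$, player number $3Dj$ of $V_{t+\ell}$ is a \emph{tester for $t$}, and player number $3Dj+2D-s$ of $U_t$ is a guard for every $s\in S_t$. All other players of the $U_t$ are upper fillers, and all other players of the $V_t$ are lower fillers.
\item The \emph{tail} consists of top matches and bottom matches. Their numbers are such that the whole list, apart from the $N$ bit matches, has $2H-N/2$ matches of each kind. The bottom matches are for lower fillers. The top matches are for upper fillers, except that the one followed by exactly $M$ further top matches is for $e^*$.
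\end{itemize}
The tail is well defined because $H-(N+1)G-N/2\ge M+1$.

\subparagraph{Strengths and Coalition.} We refine the order of the classes to a linear order in which the leaders are ordered by seed, $e^*$ is below all leaders, and each $c_t$ is above $d_t$. This order is the tournament graph. The \emph{helpers} are the head players $1,2,\dots,r-3$ under fold, and the head players $H/2,H/4,\dots,1$ under slide. In both cases there are $r-3$ helpers, and they precede the gate. The coalition $C$ consists of the helpers and the choosers $c_t$. The instance can be built in polynomial time.

\subparagraph{The Second Round.} Call a play \emph{regular} if no player outside $C$ loses to a player of a weaker class. All plays available to the coalition are regular. Fix a regular play. Let $y_t=1$ if the top player wins bit match $t$, and let $y_t=0$ otherwise. Let $k\le r$ be the number of helpers that lose in the first round.

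Let $T$ and $B$ be the sequences of top players and of bottom players that win in the first round, both in the order of the matches. Then
\[
|T|=2H+\Delta,\qquad |B|=2H-\Delta,\qquad\text{where}\quad \Delta=a_N-N/2-k\in[-3N/2,\,N/2].
\]
In the second round, the survivors are ordered as $T$ followed by the reverse of $B$ under fold, and as $T$ followed by $B$ under slide. Hence, for $x\in[|T|]$ and $z\in[|B|]$,
\begin{equation}\label{eq:meet}
\text{the $x$th player of $T$ meets the $z$th player of $B$}\iff x-z=\varepsilon\Delta .
\end{equation}
Let $\theta=2k+\varepsilon\Delta$. We say that \emph{test $t$ fails} if $\sigma_t-\theta\notin S_t$.

\begin{claim}\label{cl:second}
In the second round, each tester for $t$ meets a player of $U_t$. This player is an upper filler if test $t$ fails, and a guard otherwise. Apart from the upper fillers that meet testers, every player of $T$ up to and including $e^*$ meets a player of a weaker class.
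\end{claim}

\begin{claimproof}
Player number $\alpha$ of $U_t$ and player number $\beta$ of $V_{t'}$ have the indices
\[
x=H-k+tG+a_t+\alpha\qquad\text{and}\qquad z=H'+k+t'G+t'-a_{t'}+\beta
\]
in $T$ and $B$, respectively. With $\alpha=0$ and $\beta=0$, the same formulas give the indices of $c_t$ and $d_{t'}$, if these survive. By~\eqref{eq:meet} and the choice of $H'$, the two players meet if and only if
\begin{equation}\label{eq:align}
\alpha-\beta+(t+\ell-t')G=2D-\rho,\qquad\text{where}\quad \rho=a_t-(t'-a_{t'})+\ell/2-\theta .
\end{equation}
We have $|\rho|\le N+N/4+7N/2<D$.

Consider the tester with $t'=t+\ell$ and $\beta=3Dj$. Here $\rho=\sigma_t-\theta$, and~\eqref{eq:align} holds for $\alpha=3Dj+2D-\rho$, which lies in $[G]$. This player of $U_t$ is a guard if and only if $3Dj-\rho=3Dj'-s$ for some $j'\in[R]$ and $s\in S_t$. Since $|\rho-s|<2D$, this is equivalent to $\rho\in S_t$. This proves the statement about testers.

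Two choosers $c_t$ and $d_{t'}$ cannot meet. For $\alpha=\beta=0$, the left side of~\eqref{eq:align} is a multiple of $G$, while the right side lies strictly between $0$ and $G$.

The index of $e^*$ in $T$ is $2H+\Delta-M$. Let $x$ be at most this index. Since $M\ge2|\Delta|$, we have $x-\varepsilon\Delta\le|B|$. So the $x$th player of $T$ meets a player of $B$, unless the rule is slide and $x\le\Delta$. In that case it is a leader, and its opponent at position $2H+x$ is one of the upper fillers behind $e^*$. Finally, $T$ contains only players of classes $1$, $2$, $4$, and $5$, whereas $B$ contains only testers and players of classes $5$, $6$, and $7$. The claim follows.
\end{claimproof}

\subparagraph{The Third Round.} By Claim~\ref{cl:second}, $e^*$ reaches the third round, and so does every head player outside $C$. There are $2H$ players in this round.

\begin{claim}\label{cl:third}
\begin{enumerate}
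\item[(a)] Suppose that $y$ is a solution and that nobody loses to a player of a weaker class in the first two rounds. Then in the third round $e^*$ has position $2H-M$ and meets the gate.
\item[(b)] Suppose that $y$ is not a solution. Then in the third round $e^*$ has a position strictly between $H$ and $2H-M$, and meets a leader outside $C$. This leader comes after the gate under fold and before the gate under slide.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $f\le N$ be the number of failed tests, and let $g\le|C|\le2N$ be the number of coalition members that lose in the second round. By Claim~\ref{cl:second}, exactly $Rf+g$ players ahead of $e^*$ are eliminated in the second round. The position of $e^*$ in the third round is therefore
\[
2H-M-s,\qquad\text{where}\quad s=Rf+g-\Delta .
\]

In case (a), we have $k=g=0$, and $a_N=N/2$ by Lemma~\ref{lem:lag}. Thus $\Delta=\theta=0$, no test fails, and $s=0$. All head players survive. The opponent of position $2H-M$ is position $M+1$ under fold and position $H-M$ under slide, which is the gate.

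In case (b), some test fails. Otherwise, test $0$ would give $\theta=0$, and then the other tests would say that $y$ is a solution. Hence
\[
r<R-N/2\le s\le 2N^2+2N+3N/2\le M .
\]
As $2M<H$, the position of $e^*$ is as claimed. Its opponent has position $x=M+1+s$ under fold and $x=H-M-s$ under slide. In both cases $x\le H-r$. At most $r$ head players have been eliminated, so the opponent is a head player whose number lies in $[x,x+r]$. Under fold, this number exceeds $M+1$. Under slide, it is at least $H-2M>H/2$ and at most $H-M-s+r<H-M$. In both cases, the opponent is neither the gate nor a helper, and it lies on the stated side of the gate.
\end{claimproof}

\noindent\emph{Correctness.} We show that the lag instance has a solution if and only if the coalition can make $e^*$ the champion.

\smallskip
$(\Rightarrow)$: Let $y$ be a solution. In the first round, $c_t$ throws if and only if $y_t=0$. No other match of the first three rounds is thrown. By Claim~\ref{cl:third}(a), $e^*$ meets the gate in the third round and wins. The head players form the upper half in this round, so every leader meets a player of a weaker class and wins. The fourth round thus has the $H-1$ leaders, followed by $e^*$.

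From now on, a helper throws exactly when it meets $e^*$. Every match between leaders is then won by the better seed. Under fold, $e^*$ stays last and meets the head players $1,2,\dots,r-3$ in turn. Under slide, $e^*$ stays last and meets the head players $H/2,H/4,\dots,1$ in turn. These are the helpers, so $e^*$ is the champion.

\smallskip
$(\Leftarrow)$: Consider a play available to the coalition. If its string $y$ is not a solution, then by Claim~\ref{cl:third}(b), $e^*$ meets a leader outside $C$ in the third round and is eliminated.
\end{proof}

The same seeding can be used to count solutions.

\begin{theorem}\label{thm:count}
\TP{} is \#P-hard for fold and for slide, even in the Bradley--Terry model with at most seven distinct weights.
\end{theorem}

\begin{proof}
Take the players, classes, and seeding from the proof of Theorem~\ref{thm:reseed}. First suppose that a player of a stronger class wins with probability one, and that each match within a class is decided by a fair coin. Then the play is regular and nobody loses to a weaker class. The string $y$ is uniform among the $2^{N-2\ell}$ strings with the prescribed bits. Condition on the first two rounds. In the third round, the upper half consists exactly of the head players.

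Suppose $y$ is a solution. By Claim~\ref{cl:third}(a), the winners of the third round are $e^*$ and the $H-1$ leaders. All of them are in class $1$, so $e^*$ is the champion with probability $1/H$.

Suppose $y$ is not a solution. By Claim~\ref{cl:third}(b), $e^*$ wins its third match with probability $1/2$. Assume that it does. The gate plays position $2H-M$, which is behind $e^*$ and hence is not in class $1$. Let $v$ be the winner of this match. The fourth round consists of $e^*$, $v$, and $H-2$ leaders.

We check that $e^*$ does not meet $v$ in the fourth round. If $v$ is not the gate, then $e^*$ and $v$ have the last two positions, which are both in the lower half. If $v$ is the gate, then $e^*$ is last and meets position $1$ under fold and position $H/2$ under slide. The gate, however, has position $M+1$ and $H-M-1$, respectively. So a leader eliminates $v$, and all remaining opponents of $e^*$ are leaders. Altogether, $e^*$ is the champion with probability $1/(2H)$.

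If the lag instance has $X$ solutions, then the title probability of $e^*$ is thus
\[
P=\frac1{2H}\left(1+\frac{X}{2^{N-2\ell}}\right).
\]

Now let $K=n^22^N$, and give each player of class $i$ the Bradley--Terry weight $K^{7-i}$. Matches within a class are still fair, and any other match is won by the weaker class with probability less than $1/K$. There are $n-1$ matches. Coupling the two tournaments match by match shows that the new title probability differs from $P$ by less than $n/K=1/(8H2^N)$. This is less than half of $1/(2H2^{N-2\ell})$, so $X$ can be recovered by rounding. By Lemma~\ref{lem:lag}, $X$ is the number of exact covers.
\end{proof}

\begin{corollary}\label{cor:swiss}
Theorems~\ref{thm:reseed} and~\ref{thm:count} also hold for basic Swiss systems.
\end{corollary}

\begin{proof}
The undefeated players are paired only with each other, so they play precisely a reseeded knockout tournament. Its winner is the only player with $r$ wins.
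\end{proof}

The argument does not depend on how the players with at least one defeat are paired among themselves. In particular, they may be re-paired to avoid rematches.

\begin{remark}
In an instance of \CM, replace each victory of a coalition member in the tournament graph by a fair coin flip. The title probability of $e^*$ is then positive if and only if we have a yes-instance. Hence, for arbitrary match probabilities and unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates \TP{} for these formats within any multiplicative factor.
\end{remark}

\subsection{Double Elimination}

We first fix a link function $\lambda^*$. If $r$ is not of the form $6\mu+7$ with $\mu\ge1$, all its permutations are identities. If $r=6\mu+7$, we read the first $6\mu$ bits of an address as six \emph{fields} $f_0,\dots,f_5$ of $\mu$ bits each. The permutations $\lambda^*_1$, $\lambda^*_3$, $\lambda^*_5$, and $\lambda^*_7$ exchange $f_0$ with $f_1$, $f_2$, $f_3$, and $f_4$, respectively. All other $\lambda^*_i$ are identities.

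\begin{theorem}\label{thm:de}
For double elimination with the link function $\lambda^*$, \CM{} is NP-complete, and \TP{} is \#P-hard even if all probabilities lie in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
Let $\phi$ be a CNF formula with variables $1,\dots,\nu$ and clauses $1,\dots,m$, in which each variable occurs in at most three clauses and at most once in each. Let $\mu$ be least with $2^\mu>\max\{\nu,m\}$, and let $r=6\mu+7$. Then $n$ is polynomial in the size of $\phi$. We identify fields with numbers.

A \emph{block} consists of the $128$ seeding addresses that agree in all six fields. We number these addresses $0,\dots,127$. A \emph{zone} is the subtree of either bracket that belongs to one value of $f_0$. Its root is at level $Z=r-\mu$. Every address that is not filled below receives a \emph{dummy}, and dummies lose to all other players.

\subparagraph{Variable Gadget.} For a variable $x$, let $\gamma_1,\gamma_2,\gamma_3$ be the clauses in which it occurs, padded with zeros. We use the block $(0,0,\gamma_1,\gamma_2,\gamma_3,x)$. Its addresses $0,1,2$ receive players $q_x,x^T,x^F$. For $3\le i\le7$, address $2^{i-1}$ receives a player $x_i$. We also write $x_2$ for $x^F$. Player $q_x$ beats $x^T$ and loses to $x^F$. The other players are linearly ordered from weakest to strongest as
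\[
x_2,\ x_3,\ x_4,\ x_5,\ x_6,\ x_7,\ x^T .
\]
The first four addresses form the existential variable gadget of~\cite{CMZ}. The coalition consists of the players $q_x$. In a given play, we call $x$ \emph{true} if $q_x$ throws its first match, and \emph{false} otherwise.

\begin{claim}\label{cl:drop}
For $3\le i\le7$, exactly one non-dummy of this block drops at level $i$. It is $x_i$ if $x$ is true, and $x_{i-1}$ if $x$ is false.
\end{claim}

\begin{claimproof}
At level $2$, the winner of the first four addresses is $x^T$ if $x$ is true, and $x^F=x_2$ otherwise. Player $x_i$ meets only dummies below level $i$, and at level $i$ it meets the winner of the first $2^{i-1}$ addresses. If $x$ is true, then $x^T$ defeats $x_3,\dots,x_7$ in turn. If $x$ is false, then each $x_i$ defeats $x_{i-1}$.
\end{claimproof}

Suppose that $\gamma_j\ne0$. If $x$ occurs positively in $\gamma_j$, we call $x_{2j+1}$ a \emph{witness of $\gamma_j$}. If it occurs negatively, we give this name to $x_{2j}$. The pairs $\{x_{2j},x_{2j+1}\}$ for $j=1,2,3$ are disjoint, so the other member of the pair is not a witness of any clause. Between players of different variable gadgets, a witness beats a non-witness.

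\subparagraph{Clause Gadget.} For a clause $\gamma$, we use the block $(0,\gamma,0,0,0,0)$. Its first two addresses receive an \emph{objector} $o_\gamma$ and a player $g_\gamma$. The objector loses to $g_\gamma$ and to the witnesses of $\gamma$. It beats every other player that is not an objector. In particular, $o_\gamma$ drops at level $1$.

\subparagraph{Sweepers.} Each zone of the winners' bracket has two halves. In each half we place one \emph{sweeper}, in a block that holds no gadget; any block with $f_2\neq0$ and $f_5=0$ will do. Sweepers beat all players that are neither sweepers nor objectors. One sweeper is $e^*$, and it beats the other sweepers. All remaining pairs are oriented arbitrarily.

\smallskip
\noindent\emph{Correctness.} Fix a play available to the coalition. All objectors drop at level $1$, so each sweeper wins its half of a zone. Hence the players that drop at levels $Z$ and above are sweepers, no sweeper drops earlier, and $e^*$ wins the winners' bracket.

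\begin{claim}\label{cl:zone}
If $\gamma$ is a clause that is not satisfied by the truth values of the play, then $L(Z,\gamma)=o_\gamma$. Every other zone of the losers' bracket is won by a sweeper.
\end{claim}

\begin{claimproof}
All gadgets lie in zone $0$ of the winners' bracket. So a gadget player can enter a nonzero zone of the losers' bracket only by dropping at level $1$, $3$, $5$, or $7$. It then enters zone $f_1$, $f_2$, $f_3$, or $f_4$ of its block, respectively.

By Claim~\ref{cl:drop}, the non-dummies that enter the zone of a clause $\gamma$ below level $Z$ are therefore $o_\gamma$ and one player for each variable that occurs in $\gamma$. The player for a variable is a witness of $\gamma$ if the corresponding literal is true, and is not a witness of any clause otherwise. None of these players is in the coalition.

If some literal of $\gamma$ is true, then the witnesses in this zone beat all other players that enter it below level $Z$. So a witness reaches the last match of the zone, where it loses to the sweeper that drops at level $Z$. If no literal is true, then $o_\gamma$ beats everybody in the zone, including that sweeper. The remaining zones receive no objector, so the sweeper wins their last match.
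\end{claimproof}

Above level $Z$, the losers' bracket thus contains only sweepers and the objectors of unsatisfied clauses. If there is such an objector, then some objector wins the losers' bracket and defeats $e^*$ in every match of the final. Otherwise $e^*$ defeats a sweeper in the final. So $e^*$ is the champion if and only if the truth values of the play satisfy $\phi$. The coalition can choose these values freely, which proves NP-hardness.

For \TP, let $p(q_x,x^T)=1/2$ for all $x$, and let all other matches follow the tournament graph with probability one. The truth values are then uniform and independent. By the same analysis, the title probability of $e^*$ is $2^{-\nu}$ times the number of satisfying assignments.
\end{proof}

\section{Algorithmic Results}

We now show that double elimination is tractable when the link function mixes only a few subtrees at a time.

\subsection{The Dynamic Program}

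For $h\in[r]$, we define a bipartite graph $\Gamma_h$. It has a $W$-vertex and an $L$-vertex for each string in $\{0,1\}^{r-h}$. For all $i\le h$ and $u\in\{0,1\}^{r-i}$, we join the $L$-vertex that is a prefix of $u$ to the $W$-vertex that is a prefix of $\lambda_i(u)$. Thus an edge records that a player drops from one subtree of height $h$ into another.

\begin{definition}
The \emph{width} of a link function is the largest number of vertices in a connected component of any of the graphs $\Gamma_1,\dots,\Gamma_r$.
\end{definition}

Let $K$ be a component of $\Gamma_h$. A \emph{state} of $K$ names the player $W(h,v)$ for each $W$-vertex $v$ of $K$, and the player $L(h,u)$ for each $L$-vertex $u$ of $K$. We compute two tables, $\operatorname{cost}[K,s]$ and $\operatorname{prob}[K,s]$, indexed by components and their states.

A choice of winners for some matches has a \emph{cost} and a \emph{weight}. Its cost is the number of thrown matches, or $\infty$ if a player outside $C$ throws. Its weight is the product of the probabilities of the chosen results.

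For $h=1$, a component is a single edge, and a state names the winner and the loser of one first-round match. For the two possible states, the table entries are the cost and the weight of that result. For all other states they are $\infty$ and $0$.

Let $h\ge2$. The \emph{children} of a vertex $u$ of $\Gamma_h$ are the vertices $u0$ and $u1$ on the same side of $\Gamma_{h-1}$. The parents of two adjacent vertices of $\Gamma_{h-1}$ are adjacent in $\Gamma_h$. Hence the children of the vertices of $K$ form a union of components $K_1,\dots,K_d$ of $\Gamma_{h-1}$.

At level $h$, there is one match for each $W$-vertex of $K$, and there are two for each $L$-vertex. If $u$ is an $L$-vertex of $K$, then the $W$-vertex $\lambda_h(u)$ lies in $K$ too. So states $s_1,\dots,s_d$ of $K_1,\dots,K_d$, together with a choice $o$ of winners for these matches, determine a state of $K$. We set
\begin{align*}
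\operatorname{cost}[K,s]&=\min\Big(\operatorname{cost}(o)+\sum_{j=1}^d\operatorname{cost}[K_j,s_j]\Big),\\
\operatorname{prob}[K,s]&=\sum\Big(\operatorname{weight}(o)\cdot\prod_{j=1}^d\operatorname{prob}[K_j,s_j]\Big).
\end{align*}
The minimum and the outer sum range over all $(s_1,\dots,s_d,o)$ that determine $s$. We skip states $s_j$ of infinite cost in the first recurrence, and states of probability zero in the second.

\begin{lemma}\label{lem:dp}
The entry $\operatorname{cost}[K,s]$ is the minimum number of matches that the coalition must throw, in the subtrees rooted at the vertices of $K$, to produce the state $s$. It is $\infty$ if the coalition cannot produce $s$. The entry $\operatorname{prob}[K,s]$ is the probability that $s$ occurs.
\end{lemma}

\begin{proof}
By the definition of $\Gamma_h$, a player enters one of the subtrees of $K$ only by being seeded there or by dropping from another subtree of $K$. These subtrees therefore form a self-contained competition, and different components of $\Gamma_h$ share neither players nor matches.

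We use induction on $h$. The case $h=1$ is immediate. For $h\ge2$, a play of the competition of $K$ corresponds bijectively to a play for each of $K_1,\dots,K_d$ together with a choice $o$. The choices available at level $h$ depend on the earlier plays only through their states. Costs add and weights multiply over these parts, which gives the two recurrences.
\end{proof}

\subsection{Running Time Analysis}

\begin{theorem}\label{thm:dp}
For double elimination with a given link function of width $w$, \CM{} and \TP{} can be solved in $(2n)^{2w}\cdot|I|^{O(1)}$ time, where $|I|$ is the input size. The minimum number of thrown matches can be computed within the same bound.
\end{theorem}

\begin{proof}
There are fewer than $n$ components over all levels. A component has at most $2w$ children, so there are at most $n^{2w}$ tuples $(s_1,\dots,s_d)$. It has at most $2w$ matches at its own level, so each tuple has at most $2^{2w}$ choices $o$. We enumerate all of these and update the entry of the resulting state. If $Q$ is a common denominator of the input probabilities, then every entry of the second table is a multiple of $Q^{-2n}$ in $[0,1]$. So all numbers have polynomial length.

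The graph $\Gamma_r$ is a single edge, and its states name the two finalists. By Lemma~\ref{lem:dp}, it remains to combine each such state with the possible results of the final.
\end{proof}

\begin{corollary}\label{cor:simple}
For double elimination with simple link functions, \CM{} and \TP{} can be solved in polynomial time.
\end{corollary}

\begin{proof}
For $h<r$, the prefixes of length $r-h$ of the strings $00\cdots0$, $11\cdots1$, $10\cdots0$, and $01\cdots1$ form a group of order at most four under $\oplus$. The two ends of any edge of $\Gamma_h$ differ by an element of this group. All vertices of a component thus lie in one coset, so the width is at most eight.
\end{proof}

The same proof shows that the width is at most $2^{d+3}$ if each $\lambda_i$ flips an arbitrary subset of the first $d$ bits and then, optionally, reverses the order and exchanges neighboring addresses. For constant $d$, such link functions are therefore tractable as well.

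\begin{remark}
Russell and Walsh~\cite{RW} also ask about cups in which the pairings of every round are drawn at random. They raise two questions, and both have short answers. First, the coalition can make $e^*$ win under \emph{every} sequence of draws if and only if all players that beat $e^*$ are in $C$. If they are, then each of them throws on meeting $e^*$. If one is not, then it may be drawn against $e^*$ in the first round. Second, deciding whether $e^*$ can be made to win under \emph{some} sequence of draws is NP-complete. For $C=\emptyset$, this is the problem of choosing a winning seeding for a balanced knockout tournament, which is NP-complete by Aziz et al.~\cite{Aziz}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We determined the complexity of coalition manipulation for the two formats left open by Russell and Walsh. Reseeding makes both manipulation and exact prediction intractable, even with linearly ordered strengths. Double elimination leaves both tasks tractable for simple link functions, but not for all link functions. We close with some questions that our results do not answer.

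\begin{itemize}
\item Our reseeding instances use a seeding that differs from the order of strength. What is the complexity of the two problems when these orders agree?
\item Is \CM{} for double elimination NP-hard on transitive tournament graphs? The proof of Theorem~\ref{thm:de} uses cycles.
\item Is it fixed-parameter tractable when parameterized by the width of the link function?
\item Do the hardness results for Swiss systems persist under the full pairing rules of chess, including colors and drawn games?
\end{itemize}

\end{document}
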